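\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}

\title[Discrete sign uncertainty principles]{Discrete sign uncertainty principles\\ and their continuum limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 42B10; Secondary 33C10, 41A55, 65T50.}

\begin{document}

\begin{abstract}
We prove that the optimal constants in the sign uncertainty principles for the discrete Fourier and Hankel transforms converge, after rescaling, to the Bourgain--Clozel--Kahane and Cohn--Gon\c{c}alves constants. The result holds for both signs and in every dimension, and it confirms conjectures of Gon\c{c}alves, Oliveira e Silva, and Ramos. The Hankel case rests on an approximate inversion formula, which we obtain from Gauss quadrature at the zeros of a Bessel function.
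\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

For an integrable function $f$ on $\R^d$, write
\[
\widehat{f}(y) = \int_{\R^d} f(x) e^{-2\pi i \langle x,y \rangle}\, dx.
\]
If we replace this integral with a finite sum, do the answers to extremal problems about $f$ and $\widehat f$ stay nearly the same? For one fixed smooth function, a fine discretization changes very little. An extremal problem is more delicate, because the best function can vary with the discretization and take advantage of it.

Sign uncertainty principles are a case in which this question matters, since much of what is believed about their optimal constants comes from computation. The underlying problem is as follows.

\begin{problem} \label{problem:continuous}
Let $s \in \{\pm1\}$. Call an even, continuous function $f \colon \R^d \to \R$ \emph{admissible with radius $\rho$} if
\begin{enumerate}
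\item $f$ is not identically zero, and $f$ and $\widehat f$ are integrable,
\item $f(x) \ge 0$ and $s\widehat f(x) \ge 0$ whenever $|x| \ge \rho$, and
\item $\widehat f(0) \le 0$ and $sf(0) \le 0$.
\end{enumerate}
What is the infimum $A_s(d)$ of the radii of admissible functions?
\end{problem}

Bourgain, Clozel, and Kahane \cite{BCK10} proved that $A_{+1}(d)>0$. Cohn and Gon\c{c}alves \cite{CG19} introduced the case $s=-1$ and related it to linear programming bounds for sphere packing. Few exact values are known. They include $A_{+1}(12)=\sqrt2$, as well as $A_{-1}(1)=1$, $A_{-1}(8)=\sqrt2$, and $A_{-1}(24)=2$; see \cite{CG19}, which builds on \cite{CKMRV17,V17}.

Gon\c{c}alves, Oliveira e Silva, and Ramos \cite{GOR23} found sign uncertainty principles for two finite analogues of the Fourier transform. The first is the discrete Fourier transform
\[
\mathcal{F}f(m) = (2q+1)^{-d/2} \sum_{n} f(n) e^{-2\pi i \langle m,n\rangle/(2q+1)},
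\]
where $m$ and $n$ range over $\{-q,\dots,q\}^d$. The second is Johnson's discrete Hankel transform \cite{J87}, which models radial functions. If $\nu = d/2-1$ and $j_1<j_2<\cdots$ are the positive zeros of the Bessel function $J_\nu$, then it is given by
\[
\mathcal{H}f(m) = \frac{2}{j_{q+1}} \sum_{n=1}^q f(n) \frac{J_\nu(j_mj_n/j_{q+1})}{J_{\nu+1}(j_n)^2}
\]
for $1 \le m \le q$. In this case the index $1$ plays the role of the origin.

\begin{problem} \label{problem:discrete}
Let $s \in \{\pm1\}$, and let $d$ and $q$ be positive integers.
\begin{enumerate}
\item What is the least positive integer $k = k^{\mathcal F}_s(d,q)$ for which some nonzero even function $f \colon \{-q,\dots,q\}^d \to \R$ satisfies $\mathcal Ff(0) \le 0$ and $sf(0) \le 0$, while $f(n) \ge 0$ and $s\mathcal Ff(n) \ge 0$ whenever $|n| \ge k$?

\item What is the least positive integer $k = k^{\mathcal H}_s(d,q)$ for which some nonzero function $f \colon \{1,\dots,q\} \to \R$ satisfies $\mathcal Hf(1) \le 0$ and $sf(1) \le 0$, while $f(n) \ge 0$ and $s\mathcal Hf(n) \ge 0$ whenever $n \ge k$?
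\end{enumerate}
\end{problem}

Both parts can be answered for any given $q$ by linear programming. On the strength of such computations, Gon\c{c}alves, Oliveira e Silva, and Ramos conjectured that the first part with $d=1$ recovers $A_s(1)$ as $q \to \infty$, and that the second recovers $A_s(d)$ \cite[Section~6]{GOR23}. This passage to the limit is the basis for their predictions about $A_{+1}(1)$. Our main theorem proves both conjectures and extends the first to all dimensions.

\begin{theorem} \label{theorem:intro}
For each $s = \pm1$ and every positive integer $d$,
\[
\lim_{q \to \infty} \frac{k^{\mathcal F}_s(d,q)}{\sqrt{2q+1}} = \lim_{q \to \infty} \frac{j_{k^{\mathcal H}_s(d,q)}}{\sqrt{2\pi j_{q+1}}} = A_s(d).
\]
\end{theorem}

For example, both limits equal $\sqrt2$ when $(s,d)$ is $(+1,12)$ or $(-1,8)$, and they equal $2$ when $(s,d)=(-1,24)$. The proof also shows that optimal discrete functions, suitably normalized, converge as distributions along a subsequence to an optimal function in Problem~\ref{problem:continuous}. It does not give a rate of convergence.

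There are three difficulties. First, sampling an admissible function can violate the inequalities at the origin, so we must make them strict at almost no cost in the radius. Adding a small Gaussian will not work in general, because optimal functions are conjectured to vanish on whole intervals when $(s,d)=(+1,1)$ \cite{GOR23}. Second, a sequence of discrete solutions could oscillate or escape to infinity and have limit zero. Third, $\mathcal H$ is in general only approximately its own inverse (see \cite{BC15}). The error must be controlled at the first node, whose weight is very small when $d$ is large.

Several of our tools have precedents. Gon\c{c}alves, Oliveira e Silva, and Ramos \cite{GOR21} showed that Schwartz functions suffice in Problem~\ref{problem:continuous} when $(s,d)=(+1,1)$. Compactness arguments were used in \cite{GOS17,CG19} to prove that optimal functions exist, and Li \cite{Li} used restriction to finite groups to bound the sphere packing linear program. To analyze $\mathcal H$, we use Gauss quadrature at Bessel zeros \cite{FO93,GR95} and a contour integral of Abel--Plana type, as in \cite{Sah}.

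\section{Proof of Theorem~\ref{theorem:intro}}
\label{sec:proof}

We will treat the two transforms together. Fix $s$ and $d$. The letters $c$ and $C$ denote positive constants independent of $q$, which we always take to be sufficiently large. After rescaling, each transform has the form
\[
Tu(y) = \sum_{x \in X} w(x) E(x,y) u(x),
\]
where $X$ is a finite set of nodes with a distinguished element $o$, the weights $w(x)$ are positive, and $E$ is a real symmetric kernel with $|E| \le 1$.

In the \emph{Fourier case}, we set $N=2q+1$ and
\[
X = N^{-1/2}\{-q,\dots,q\}^d, \quad o=0, \quad w(x) = N^{-d/2}, \quad E(x,y) = \cos 2\pi\langle x,y\rangle,
\]
and we consider only even functions $u$.

In the \emph{Hankel case}, we set $N=q+1$, $R = \sqrt{j_N/(2\pi)}$, and $r_n = j_n/(2\pi R)$, so that $r_N=R$ and $2\pi r_mr_n = j_mj_n/j_N$. Let
\[
K(z) = \Gamma(\nu+1)(2/z)^\nu J_\nu(z), \qquad W_n = \frac{2j_n^{2\nu}}{J_{\nu+1}(j_n)^2}, \qquad w_n = \frac{\omega W_n}{(2\pi R)^d},
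\]
where $\omega = 2\pi^{\nu+1}/\Gamma(\nu+1)$ is the area of the unit sphere in $\R^d$. We take
\[
X = \{r_1,\dots,r_{N-1}\}, \quad o = r_1, \quad w(r_n) = w_n, \quad E(x,y) = K(2\pi xy).
\]
If $u(r_n) = r_n^{-\nu}f(n)$, then $Tu(r_m) = r_m^{-\nu}\mathcal Hf(m)$, so this substitution preserves the sign conditions.

Call a function on $\R^d$ \emph{symmetric} if it is even in the Fourier case, or radial in the Hankel case. Such a function can be evaluated at the nodes. Let $\sigma_x$ be the point mass at $x$ in the Fourier case, and the uniform probability measure on the sphere of radius $x$ in the Hankel case. For $u \colon X \to \R$, define
\[
[u] = \sum_{x\in X} w(x)u(x)\sigma_x \qquad\text{and}\qquad \|u\| = \sum_{x \in X} w(x)|u(x)|.
\]
The Fourier transform of the measure $[u]$ agrees with $Tu$ at the nodes. Finally, let $\kappa = \widehat{\sigma_o}$, so that $\kappa(x) = E(x,o)$ for $x \in X$.

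We need only the following facts about these discretizations, which we prove in Section~\ref{sec:quadrature}.

\begin{proposition} \label{prop:model}
In both cases, the following hold as $N \to \infty$.
\begin{enumerate}
\item[(a)] All nodes satisfy $|x| \le C\sqrt N$ and $c(1+|x|)^{-2} \le \kappa(x) \le 1$. Furthermore, $|o| \le C/\sqrt N$, $w(o) \ge cN^{-d/2}$, and $\kappa \to 1$ in $C^\infty(\R^d)$. The total weight of the nodes in any fixed ball is bounded.

\item[(b)] For each symmetric Schwartz function $\varphi$ and each $p>0$,
\[
\max_{y \in X} |T\varphi(y) - \widehat\varphi(y)| = O(N^{-p}).
\]

\item[(c)] Uniformly for all $u$ and all nodes $x$ in any fixed ball,
\[
|T^2u(x) - u(x)| \le \frac{C|x|^2}{N} \bigl(\|u\| + \|Tu\|\bigr).
\]
\end{enumerate}
\end{proposition}

Note that (a) implies $\kappa \ge c/N$ on $X$. Because $E$ is symmetric, (b) implies
\begin{equation} \label{eq:dual}
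\langle [Tu], \varphi\rangle = \sum_{x \in X} w(x)u(x)T\varphi(x) = \langle [u], \widehat\varphi\,\rangle + O(N^{-p}\|u\|).
\end{equation}

We call a nonzero function $u$ on $X$ \emph{admissible with radius $\rho$} if $Tu(o) \le 0$ and $su(o) \le 0$, while $u(x) \ge 0$ and $sTu(x) \ge 0$ whenever $|x| \ge \rho$.

\begin{theorem} \label{theorem:main}
Let $\rho>0$.
\begin{enumerate}
\item If $\rho > A_s(d)$, then for all sufficiently large $q$ there is an admissible function on $X$ with radius $\rho$.

\item If such a function on $X$ exists for infinitely many $q$, then there is an admissible function on $\R^d$ with radius $\rho$.
\end{enumerate}
\end{theorem}

A threshold $k$ in Problem~\ref{problem:discrete} corresponds to the radius $k/\sqrt{2q+1}$ in the Fourier case and to $r_k = j_k/\sqrt{2\pi j_{q+1}}$ in the Hankel case. Consecutive radii differ by $O(N^{-1/2})$. Thus, the first part of Theorem~\ref{theorem:main} bounds the upper limits in Theorem~\ref{theorem:intro} by $A_s(d)$, and the second shows that the lower limits are at least $A_s(d)$.

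For the first part, we begin by making the inequalities at the origin strict. The idea is to subtract a little mass far from the origin, using a function whose Fourier transform is supported where no sign condition is imposed.

\begin{lemma} \label{lemma:strict}
If $\rho > A_s(d)$, then there is a radial Schwartz function $F$ that is admissible with radius $\rho$ and satisfies $\widehat F(0)<0$ and $sF(0)<0$.
\end{lemma}

\begin{proof}
Let $f_0$ be admissible with radius $\rho_0$, where $0<\rho_0<\rho$. Then $s\widehat{f_0}$ is also admissible with radius $\rho_0$, and these two functions cannot both have compact support. Let $f$ be the average of $f_0 + s\widehat{f_0}$ over the orthogonal group. It satisfies $\widehat f = sf$ and $\widehat f(0) \le 0$, it is nonnegative for $|x| \ge \rho_0$, and it is positive at arbitrarily large radii.

Choose $\eta>0$ so that $\rho_1 = e^\eta\rho_0 < \rho$, and set
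\[
f_1(x) = \int_{-\eta}^{\eta} e^{td/2} f(e^tx) \, dt.
\]
Then $\widehat{f_1} = sf_1$, $\widehat{f_1}(0) \le 0$, and $f_1(x) \ge 0$ for $|x| \ge \rho_1$. In addition, there are arbitrarily large $r$ for which $f_1$ is positive throughout the shell $e^{-\eta}r < |x| < e^\eta r$.

Next, let $\varphi$ be a nonzero, real, radial Schwartz function whose Fourier transform is supported in $|y| \le \rho_1/2$. Choose $L$ so large that
\[
g_0(x) = (|x|^2-L^2)\varphi(x)^2
\]
has negative integral. Given $x_0 \in \R^d$, let $g$ be the average of $x \mapsto g_0(x-x_0)$ over the orthogonal group, and set $g_1 = g + s\widehat g$. Then $\widehat{g_1} = sg_1$ and
\[
\widehat{g_1}(0) = \int_{\R^d} g_0(x)\,dx + sg_0(x_0),
\]
which is negative once $|x_0|$ is large. For $|x| \ge \rho_1$ we have $\widehat g(x)=0$, so $g_1(x)$ can be negative only if $\bigl||x|-|x_0|\bigr| \le L$. Because $L$ is fixed, we can choose $x_0$, with $|x_0|$ as large as we like, so that $f_1$ is positive on this compact shell. For small $\varepsilon>0$, the function $f_2 = f_1+\varepsilon g_1$ is then admissible with radius $\rho_1$, and
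\[
sf_2(0) = \widehat{f_2}(0) < 0.
\]

Finally, let $\psi$ be a smooth, radial, nonnegative function supported in the unit ball, with integral $1$ and $\widehat\psi \ge 0$. Set $\psi_\delta(x) = \delta^{-d}\psi(x/\delta)$ and
\[
F = (f_2 * \psi_\delta)\,\widehat{\psi_\delta}, \qquad\text{so that}\qquad \widehat F = \bigl(\widehat{f_2}\,\widehat{\psi_\delta}\bigr) * \psi_\delta.
\]
All derivatives of $f_2 * \psi_\delta$ are bounded, and hence $F$ is a Schwartz function. Both $F$ and $s\widehat F$ are nonnegative for $|x| \ge \rho_1+\delta$. As $\delta \to 0$, we have $F(0) \to f_2(0)$ and $\widehat F(0) \to \widehat{f_2}(0)$, so every sufficiently small $\delta$ works.
\end{proof}

For the second part, we need a standard interpolation lemma of the type proved by Amrein and Berthier \cite{AB77}.

\begin{lemma} \label{lemma:interpolate}
Let $D$ be a ball centered at the origin. For every smooth symmetric function $\psi$, there is a symmetric Schwartz function $\varphi$ such that $\varphi=0$ and $\widehat\varphi = \psi$ on $D$.
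\end{lemma}

\begin{proof}
Let $\chi$ be a smooth radial function supported in a larger ball $D'$, with $0 \le \chi \le 1$ and $\chi=1$ on $D$. The operator $Sa = \chi\widehat a$ is compact on the symmetric functions in $L^2(D')$, so it attains its norm. That norm is less than $1$, because a nonzero function and its Fourier transform cannot both be supported in $D'$. Set $a = (1-S^2)^{-1}(\chi\psi)$ and $b=-Sa$. Then
\[
a + \chi\widehat b = \chi\psi \qquad\text{and}\qquad b + \chi\widehat a = 0.
\]
These equations show that $a$ and $b$ are smooth and compactly supported, and that $\varphi = \widehat a + b$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
For the first part, take $F$ from Lemma~\ref{lemma:strict}. Let $u$ agree with $F$ at every node except $o$, and set $u(o) = F(o) + sN^{-d}/w(o)$. By Proposition~\ref{prop:model}(b),
\[
Tu = \widehat F + sN^{-d}\kappa + O(N^{-d-2})
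\]
uniformly on $X$. Since $\kappa \ge c/N$, we have $u(x) \ge 0$ and $sTu(x) > 0$ for $|x| \ge \rho$ once $N$ is large. Furthermore, $Tu(o) \to \widehat F(0) <0$ and $su(o) \to sF(0)<0$. Thus, $u$ is admissible.

For the second part, let $u = u_N$ be admissible with radius $\rho$ along a sequence $N \to \infty$. We will pass to subsequences as needed. Write $v=Tu$, let $D$ be the open ball of radius $\rho+1$, and set
\[
M = \|u\|+\|v\| \qquad\text{and}\qquad \tau = \sum_{|x| \ge \rho+1} w(x)\kappa(x)\bigl(|u(x)|+|v(x)|\bigr).
\]

We first claim that $M \le CN\tau$. If not, we can arrange that $M=1$ and $N\tau \to 0$. The total variations of $[u]$ and $[v]$ outside $D$ then tend to zero, so we may assume that these measures converge weakly to measures supported in $\overline D$. By \eqref{eq:dual}, the second limit is the Fourier transform of the first, and hence both vanish. It follows that the Fourier transform of $[u]$ tends to zero uniformly on $D$. Because the nodes in $D$ have bounded total weight, we conclude that $\|v\| \to 0$. Now $|T^2u| \le \|v\|$, and so Proposition~\ref{prop:model}(c) shows that $u \to 0$ uniformly on the nodes in $D$. Therefore $\|u\| \to 0$ as well, which contradicts $M=1$ and proves the claim.

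In particular $\tau>0$, and we can normalize $u$ so that $\tau=1$ and $M = O(N)$. Decompose
\[
[u] = \alpha_N + \mu_N \qquad\text{and}\qquad [v] = \beta_N + s\lambda_N,
\]
where $\alpha_N$ and $\beta_N$ are the restrictions of $[u]$ and $[v]$ to $D$. The measures $\kappa\mu_N$ and $\kappa\lambda_N$ are positive, and their masses sum to $1$. We may assume that they converge vaguely to positive measures $\mu$ and $\lambda$, and that their masses converge to $\mu(\R^d)+a$ and $\lambda(\R^d)+b$. Here $a,b \ge 0$ measure the mass that escapes to infinity, and
\begin{equation} \label{eq:mass}
\mu(\R^d) + \lambda(\R^d) + a + b = 1.
\end{equation}
Since $\kappa \to 1$ locally uniformly and $\kappa(x) \ge c(1+|x|)^{-2}$ on $X$, the measures $\mu_N$ and $\lambda_N$ converge to $\mu$ and $\lambda$ as tempered distributions.

The measures $\alpha_N$ and $\beta_N$ need not have bounded variation, but they too converge as distributions. To see why, let $\psi$ be smooth and symmetric, and choose $\varphi$ as in Lemma~\ref{lemma:interpolate}. Applying \eqref{eq:dual} to $\varphi$ and to $\widehat\varphi$ yields
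\begin{align*}
\langle \alpha_N,\psi\rangle &= s\langle\lambda_N,\varphi\rangle - \langle\mu_N,\widehat\varphi\,\rangle + O(N^{-1}),\\
\langle \beta_N,\psi\rangle &= \langle\mu_N,\varphi\rangle - s\langle\lambda_N,\widehat\varphi\,\rangle + O(N^{-1}),
\end{align*}
and the right sides converge. By symmetry, the left sides then converge for every smooth $\psi$. The Banach--Steinhaus theorem shows that the limits define distributions $\alpha$ and $\beta$ supported in $\overline D$. Because $\kappa \to 1$ in $C^\infty(\R^d)$, it also shows that $\langle\alpha_N,\kappa\rangle \to \langle\alpha,1\rangle$ and $\langle\beta_N,\kappa\rangle \to \langle\beta,1\rangle$.

By \eqref{eq:dual}, the even distributions $f = \alpha+\mu$ and $\beta+s\lambda$ are Fourier transforms of each other. Each is a compactly supported distribution plus a finite measure, so each has a continuous Fourier transform. Thus, $f$ and $\widehat f = \beta+s\lambda$ are continuous functions. They are integrable, because they agree with $\mu$ and $s\lambda$ outside $\overline D$. On the region $|x|>\rho$, the measures $\alpha_N$ and $s\beta_N$ are positive, and therefore
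\begin{equation} \label{eq:dominate}
f(x)\,dx \ge \mu \ge 0 \qquad\text{and}\qquad s\widehat f(x)\,dx \ge \lambda \ge 0
\end{equation}
there. By continuity, $f$ and $s\widehat f$ are nonnegative for $|x| \ge \rho$.

It remains to check the conditions at the origin and to show that $f \ne 0$. We have
\[
0 \ge v(o) = \langle\alpha_N,\kappa\rangle + \langle\mu_N,\kappa\rangle \longrightarrow \langle\alpha,1\rangle + \mu(\R^d) + a = \widehat f(0) + a.
\]
Proposition~\ref{prop:model}(c) gives $u(o) - Tv(o) = O(N^{-2}M) = O(N^{-1})$, and so
\[
0 \ge su(o) = s\langle\beta_N,\kappa\rangle + \langle\lambda_N,\kappa\rangle + O(N^{-1}) \longrightarrow sf(0) + b.
\]
Hence $\widehat f(0) \le -a \le 0$ and $sf(0) \le -b \le 0$. If $f$ were identically zero, then these inequalities would force $a=b=0$. Because $\mu$ and $\lambda$ are supported in $|x| \ge \rho+1$, they would vanish by \eqref{eq:dominate}, contrary to \eqref{eq:mass}. Thus, $f$ is admissible with radius $\rho$.
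\end{proof}

If each $u_N$ is optimal, then we can apply this argument with $\rho = A_s(d)+1$. The radii of the functions $u_N$ tend to $A_s(d)$, so the limit $f$ satisfies the sign conditions for all $|x| \ge A_s(d)$. It is therefore optimal, as asserted in the introduction.

\section{Proof of Proposition~\ref{prop:model}}
\label{sec:quadrature}

In the Fourier case, $\kappa=1$ and $T^2$ is the identity on even functions, so (a) and (c) are immediate. Part (b) follows from the Poisson summation formula
\[
N^{-d/2}\sum_{x \in N^{-1/2}\Z^d} \varphi(x)e^{-2\pi i\langle x,y\rangle} = \sum_{m \in \Z^d} \widehat\varphi\bigl(y+\sqrt N m\bigr),
\]
since each coordinate of a node $y$ has absolute value less than $\sqrt N/2$.

We now turn to the Hankel case; for the classical facts about Bessel functions used below, see \cite{W44}. We have $j_{n+1}-j_n \to \pi$ and $J_{\nu+1}(j_n)^2 \sim 2/(\pi j_n)$. Consequently
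\begin{equation} \label{eq:sizes}
R \asymp \sqrt N, \qquad r_n \asymp n/\sqrt N, \qquad\text{and}\qquad w_n \asymp N^{-d/2}n^{d-1}
\end{equation}
uniformly for $n \ge 1$. The function $K$ is even and entire, with $K(0)=1$, and its first positive zero $j_1$ is simple. Thus, $\kappa(x) = K(j_1|x|/R)$ tends to $1$ in $C^\infty(\R^d)$ and satisfies $\kappa(x) \ge c(1-|x|/R)$ on $X$. This lower bound is at least $c/2$ for $|x| \le R/2$, and at least a constant multiple of $1/N$ at every node. Together with \eqref{eq:sizes}, this proves (a).

For (b), we use Gauss quadrature at the Bessel zeros \cite{FO93,GR95}. It states that
\begin{equation} \label{eq:gauss}
\int_0^\infty \Phi(z)z^{2\nu+1}\,dz = \sum_{n=1}^\infty W_n\Phi(j_n)
\end{equation}
for every even entire function $\Phi$ of exponential type at most $2$ for which the integral converges absolutely. Let $\chi$ be a smooth radial function that is supported in the unit ball and equals $1$ near the origin. Write $\varphi = \varphi_1+\varphi_2$, where $\widehat{\varphi_1}(y) = \chi(y/R)\widehat\varphi(y)$. Every Schwartz seminorm of $\varphi_2$ is $O(N^{-p})$ for all $p$. For $y \in X$, the function $\varphi_1(r)K(2\pi ry)$ has exponential type at most $2$ in the variable $z = 2\pi Rr$, so \eqref{eq:gauss} gives
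\[
\sum_{n=1}^\infty w_n\varphi_1(r_n)K(2\pi r_ny) = \widehat{\varphi_1}(y).
\]
By \eqref{eq:sizes}, replacing $\varphi_1$ with $\varphi$ and then omitting the terms with $n \ge N$ changes each side by $O(N^{-p})$, uniformly in $y$. This proves (b).

Since $j_n/j_N = r_n/R$, part (c) is a consequence of the following estimate.

\begin{theorem} \label{theorem:inversion}
There is a constant $C$, depending only on $d$, such that for all sufficiently large $N$, all $u \colon X \to \R$, and all $n$ with $j_n \le j_N/2$,
\[
|T^2u(r_n) - u(r_n)| \le C \left(\frac{j_n}{j_N}\right)^2 \bigl(\|u\|+\|Tu\|\bigr).
\]
\end{theorem}

\begin{proof}
Write $M = \|u\|+\|Tu\|$, $t_m = j_m/j_N$, and $t=t_n$, and define
\[
g(z) = \sum_{m=1}^{N-1} w_mu(r_m)K(t_mz) \qquad\text{and}\qquad \Phi(z) = g(z)K(tz).
\]
Then $g(j_m) = Tu(r_m)$ for $m<N$. Both factors of $\Phi$ vanish at $j_N$. The orthogonality relations for Fourier--Bessel series say that
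\[
\frac{\omega}{(2\pi R)^d}\int_0^{j_N} K(t_mz)K(t_nz)z^{d-1}\,dz = \frac{\delta_{mn}}{w_n},
\]
and hence
\begin{equation} \label{eq:error}
u(r_n) - T^2u(r_n) = \frac{\omega}{(2\pi R)^d}\left(\int_0^{j_N}\Phi(z)z^{d-1}\,dz - \sum_{m=1}^{N-1}W_m\Phi(j_m)\right).
\end{equation}
In other words, we must bound the error made by truncating \eqref{eq:gauss} at $j_N$.

We first express this error as a contour integral. Let $H^{(1)}_\nu$ and $H^{(2)}_\nu$ be the Hankel functions $J_\nu \pm iY_\nu$, and set
\[
h(z) = z^{d-1}H^{(1)}_\nu(z)/J_\nu(z).
\]
In the closed first quadrant, $h$ is bounded near $0$ and has poles only at the points $j_m$. The Wronskian identity $J_\nu Y_\nu' - J_\nu'Y_\nu = 2/(\pi z)$ shows that its residue at $j_m$ is $-iW_m/\pi$. On the positive real axis, $\re h(z) = z^{d-1}$. On the positive imaginary axis, $\Phi$ is real, and so is $h$, because $i^{\nu+1}H^{(1)}_\nu(iy)$ and $i^{-\nu}J_\nu(iy)$ are real.

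We integrate $\Phi h$ around the half-strip $0 \le \re z \le j_N$, $\im z \ge 0$, passing above the poles $j_1,\dots,j_{N-1}$. There is no contribution from infinity, since in this half-strip $\Phi(z) = O(e^{(3/2)\im z})$ and $h(z) = O(|z|^{d-1}e^{-2\im z})$ as $\im z \to \infty$. Taking real parts yields
\begin{equation} \label{eq:plana}
\int_0^{j_N}\Phi(z)z^{d-1}\,dz - \sum_{m=1}^{N-1}W_m\Phi(j_m) = \int_0^\infty \im\bigl(\Phi(j_N+iy)h(j_N+iy)\bigr)\,dy.
\end{equation}
We will show that on the line $z=j_N+iy$, the function $h$ is nearly real, while both factors of $\Phi$ are nearly imaginary.

Hankel's asymptotic formulas give
\[
H^{(2)}_\nu(z)/H^{(1)}_\nu(z) = \exp\bigl(-2i(z-\nu\pi/2-\pi/4) + \theta(z)\bigr)
\]
for large $|z|$ with $|\arg z| \le 3\pi/4$, where $\theta$ is analytic and $\theta(z) = O(1/|z|)$. By Cauchy's estimate, $\theta'(z) = O(1/|z|^2)$ in the right half-plane. The ratio equals $-1$ at $j_N$, and so for $y>0$,
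\[
h(j_N+iy) = \frac{2(j_N+iy)^{d-1}}{1-e^{2y+\varepsilon(y)}} \qquad\text{with}\qquad |\varepsilon(y)| \le Cy/N^2.
\]
Comparing with the real number $2j_N^{d-1}/(1-e^{2y})$, we obtain
\begin{equation} \label{eq:h}
\begin{aligned}
|h(j_N+iy)| &\le CN^{d-1}y^{-1}e^{-7y/4},\\
|\im h(j_N+iy)| &\le CN^{d-2}y^{-1}e^{-7y/4}.
\end{aligned}
\end{equation}

Next, $K(z)$ is the average of $e^{iz\xi_1}$ over unit vectors $\xi \in \R^d$, so all its derivatives are bounded by $1$ on $\R$. Since $K(tj_N)=0$ and $t \le 1/2$, the Taylor series at $j_N$ gives
\begin{equation} \label{eq:K}
|K(t(j_N+iy))| \le tye^{y/2} \qquad\text{and}\qquad |\re K(t(j_N+iy))| \le t^2y^2e^{y/2}.
\end{equation}

The main step is to estimate $g$. We claim that for all $\ell \ge 0$,
\begin{equation} \label{eq:derivatives}
|g^{(\ell)}(j_N)| \le C(1+\ell)^dB, \qquad\text{where}\qquad B = N^{1-d/2}M.
\end{equation}
To prove this, we note that for real $z>0$,
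\begin{equation} \label{eq:Kderivatives}
|K^{(\ell)}(z)| \le C(1+\ell)^dz^{-(d-1)/2}.
\end{equation}
For $z<2(\ell+1)$, this inequality follows from $|K^{(\ell)}| \le 1$. For larger $z$, it follows from Cauchy's estimate on a circle of radius $\ell+1$ and the standard bound $|K(\zeta)| \le C(1+|\zeta|)^{-(d-1)/2}e^{|\im\zeta|}$.

Now write $g = g_1+g_2$, where $g_1$ consists of the terms with $t_m \le N^{-1/d}$. For $j_N/2 \le z \le j_N$, the bound \eqref{eq:Kderivatives} shows that
\[
|g_2^{(\ell)}(z)| \le C(1+\ell)^d\bigl(N^{1-1/d}\bigr)^{-(d-1)/2}M \le C(1+\ell)^dB.
\]
On the other hand, if $L=d^2$, then
\[
|g_1^{(\ell)}(z)| \le N^{-\ell/d}M \le B
\]
for all real $z$ and all $\ell \ge L$. To bound the first $L$ Taylor coefficients of $g_1$, we use its values at the last $L$ nodes. If $N-L \le m<N$, then \eqref{eq:sizes} gives
\[
|g_1(j_m)| \le |Tu(r_m)| + |g_2(j_m)| \le M/w_m + CB \le CB.
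\]
These $L$ points lie at bounded distance from $j_N$, so the Taylor polynomial of $g_1$ of degree $L-1$ at $j_N$ is also $O(B)$ at each of them. They are uniformly separated, and hence Lagrange interpolation shows that its coefficients are $O(B)$. This proves \eqref{eq:derivatives}.

The derivatives of even order are smaller. Let $\Delta = (\partial + (d-1)/z)\partial$, where $\partial$ denotes differentiation in $z$. Each function $K(t_mz)$ is an eigenfunction of $\Delta$ and vanishes at $j_N$, so $\Delta^\ell g(j_N)=0$ for all $\ell \ge 0$. By applying the $2\ell$ first-order factors one at a time, we find that
\[
\Delta^\ell = \partial^{2\ell} + \sum_{k=1}^{2\ell}c_{\ell,k}z^{-k}\partial^{2\ell-k}, \qquad\text{where}\qquad 1+\sum_{k=1}^{2\ell}\frac{|c_{\ell,k}|}{j_N^k} \le \left(1+\frac{d+2\ell}{j_N}\right)^{2\ell}.
\]
Together with \eqref{eq:derivatives}, this implies
\[
|g^{(2\ell)}(j_N)| \le C(1+2\ell)^dB\min\bigl\{1,\,e^{2\ell(d+2\ell)/j_N}-1\bigr\} \le C(1+2\ell)^{d+2}B/N.
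\]
Summing the Taylor series, we conclude that
\begin{equation} \label{eq:g}
\begin{aligned}
|g(j_N+iy)| &\le CB(1+y)^de^y,\\
|\re g(j_N+iy)| &\le CBN^{-1}(1+y)^{d+2}e^y.
\end{aligned}
\end{equation}

Any three complex numbers satisfy
\[
|\im(z_1z_2z_3)| \le |\re z_1|\,|z_2|\,|z_3| + |z_1|\,|\re z_2|\,|z_3| + |z_1|\,|z_2|\,|\im z_3|.
\]
By \eqref{eq:h}, \eqref{eq:K}, and \eqref{eq:g}, the integrand on the right side of \eqref{eq:plana} therefore has absolute value at most
\[
CBN^{d-1}\,t\,(t+N^{-1})(1+y)^{d+2}e^{-y/4}.
\]
Because $t \ge j_1/j_N \ge c/N$, the integral is $O(BN^{d-1}t^2)$. Finally, \eqref{eq:error} and \eqref{eq:sizes} give
\[
|u(r_n) - T^2u(r_n)| \le CN^{d/2-1}Bt^2 = CMt^2.
\]
This proves Theorem~\ref{theorem:inversion}, and with it Proposition~\ref{prop:model} and Theorem~\ref{theorem:intro}.
\end{proof}

Although the estimates in this section are quantitative, two steps in Section~\ref{sec:proof} are not. The margin gained in Lemma~\ref{lemma:strict} depends on the size of a nearly optimal function far from the origin, and the second part of Theorem~\ref{theorem:main} relies on compactness. For this reason, Theorem~\ref{theorem:intro} does not by itself turn a computation for a single value of $q$ into a bound for $A_s(d)$. The spacing of the possible radii suggests an error of order $q^{-1/2}$, but we do not know whether the error is that small.

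\end{document}
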